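\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\RP{\mathbf{RP}}
\def\s{\sigma}
\def\e{\varepsilon}
\def\m{\mathfrak m}
\def\SS{\mathcal S}
\def\II{\mathcal I}
\def\ind{\operatorname{ind}}

\title[Smoothings of a real multiple point]{Nests of ovals, projective
involutions and smoothings of a real multiple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the topological types of the smoothings of a real plane curve
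singularity are not determined by its real equisingularity class. We give an
equisingular family of ordinary points of multiplicity eight, and a type of
smoothing which occurs for exactly one member of the family. We then show
that the smoothings can be used to recover moduli. For ordinary points with
$4k$ real branches and equidistributed tangents, the list of topological types
determines the tangent cone asymptotically, up to a linear change of
coordinates. After adding suitable branches, it detects any finite system of
polynomial equations and inequalities with integer coefficients satisfied by
the slopes. In particular it determines algebraic slopes exactly.
\end{abstract}

\maketitle

\section*{Introduction}

The classification of the {\em smoothings} of real singular points is the
local form of the first part of Hilbert's 16th problem, and it supplies the
pieces for Viro's construction of real curves with prescribed topology. Viro
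listed the topological types of the smoothings of the simple singularities and
of the classes $X_9$ and $J_{10}$ (see \cite{Vi}). See \cite{Vi,KS,OS} for
ordinary points of multiplicity five and six and for the class $X_{21}$, and
\cite{Ri,KOS,KRS} for the sharpness of the local Harnack inequality.
Gonz\'alez P\'erez introduced in \cite{GP} a class of deformations of a plane
branch supported on monomials in its approximate roots. With Risler he used
them to construct {\em multi-Harnack smoothings}, whose topological type
depends only on the equisingularity class of the branch \cite{GPR}.

An equisingularity class has moduli in general. A basic question, present in
the subject since the work of Viro, is whether all the members of a connected
real equisingular family have the same smoothings. This is the case for $X_9$
and $J_{10}$, even up to rigid isotopy, as Vassiliev \cite{Va} deduces from a
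theorem of Looijenga \cite{Lo}. Kharlamov, Risler and Shustin \cite{KRS}
construct maximal smoothings of semi-quasi-homogeneous points after allowing a
real equisingular deformation. Pham \cite{Ph} showed that the {\em singular}
fibres in the versal deformation of a complex plane curve can vary with the
moduli. We know of no earlier example in which the topological types of the
real nonsingular fibres do.

In this paper we answer the question in the negative, already for unions of
real lines. We prove that the topology of certain smoothings forces the
existence of a projective involution which sends prescribed tangents into
prescribed intervals, and we construct such smoothings for given tangents (see
Theorem \ref{key}). This result has two applications.

The first, in Section \ref{depend}, is the counterexample. Consider the
equisingular family
\begin{equation}\label{family}
C_u:\quad xy\,(x^2-y^2)(y-2x)(2y+x)(y-ux)(uy+x)=0,\qquad u>2 .
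\end{equation}
The point $C_3$ has a smoothing which is not homeomorphic to a smoothing of any
other $C_u$ (see Theorem \ref{eight}). In multiplicity $4k$ the number of
different lists of smoothings grows at least exponentially with $k$ (see
Corollary \ref{many}).

The second, in Section \ref{torelli}, consists of two theorems of Torelli type.
Suppose that the tangents of a sequence of ordinary points with $4k$ real
branches are equidistributed with respect to a measure with full support and no
atoms. Then the lists of their smoothings determine all the tangents, up to a
projective transformation and an error tending to zero (see Theorem
\ref{asymptotic}). Moreover, the signs of finitely many integral polynomials in
the slopes of any ordinary point with real branches are determined by the
smoothings of a suitable larger ordinary point (see Theorem \ref{exact}).

The ingredients are classical. The pencil of conics through four deep nests
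appears in Rokhlin's work \cite{Ro}, and such pencils are a standard source of
restrictions (see for instance \cite{FL}). We combine it with the involution
theorem of Desargues. The encoding of arithmetic by projective relations is due
to von Staudt (compare \cite{Mn}). Our smoothings have few ovals. We do not
decide whether the maximal number of ovals depends on the moduli, nor whether
the smoothings of a single branch do.

Section \ref{basic} contains the definitions and two auxiliary lemmas, and
Section \ref{involutions} the proof of Theorem \ref{key}. Sections \ref{depend}
and \ref{torelli} are independent of each other.

\section{Ordinary points, smoothings and involutions}\label{basic}

\subsection{Smoothings and their types}

\begin{notation}
An {\em ordinary point} of multiplicity $m$ means in this paper a germ
$C\subset(\C^2,0)$ defined by a series $F\in\R\{x,y\}$ whose initial form $f$
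is a product of $m$ pairwise non-proportional {\em real} linear forms. The
roots of $f$ in the line of directions $\RP^1$ are the {\em tangents} of $C$.
The components of their complement are the {\em sectors}. An {\em interval} is
a closed arc of $\RP^1$.

A {\em marking} of $C$ is a counterclockwise numbering of its $2m$ real
half-branches by $\Z/2m$. It numbers the tangents and the sectors by $\Z/m$.
Any two marked ordinary points $C,C'$ of multiplicity $m$ are joined by a real
equisingular deformation respecting the markings. We denote by $h=h_{C,C'}$ an
orientation preserving homeomorphism of $\RP^1$ which sends each tangent of $C$
to the tangent of $C'$ with the same number.
\end{notation}

\begin{definition}
Let $B$ be a Milnor ball of $C$. A {\em smoothing} of $C$ is a real analytic
family $C_t=\{F_t=0\}\subset B$, with $F_0=F$, such that $C_t$ is nonsingular
for $0<t\ll1$. The curve $\R C_t$ has $2m$ ends on the boundary of the disc
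$\R B$, numbered by the marking. The {\em type} of the smoothing is the class
of the pair $(\R B,\R C_t)$, for $0<t\ll1$, under homeomorphisms preserving
this numbering. We denote by $\SS(C)$ the set of types of smoothings of $C$.
\end{definition}

The type does not depend on $B$, which may be shrunk or replaced by a suitable
bidisc. Glue the boundary of $\R B$ to itself by a free involution matching the
ends $i$ and $i+m$. We obtain a projective plane $\RP^2$, a one-sided circle
$L$, which is the image of the boundary, and a closed curve $A$, which is the
image of $\R C_t$. We call $(\RP^2,L,A)$ the {\em closure} of the smoothing.
The points of $L\cap A$ correspond to the tangents of $C$, and the components
of $L\setminus A$ to the sectors. We use the same letter for a sector, or an
interval bounded by tangents, and for the corresponding arc of $L$. The closure
and this correspondence depend only on the type.

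A {\em nest of depth} $k$ is a sequence of $k$ ovals of $A$, each lying in the
disc bounded by the previous one. Its {\em interior} is the open disc bounded
by the outermost oval. Its {\em core} is the open disc bounded by the
innermost one.

\subsection{Smoothings defined by projective curves}

\begin{lemma}\label{realize}
Let $G_n\in\R[x,y]$ be polynomials of degree $m$ which define nonsingular
projective curves $A_n$, and whose leading forms $f_n$ tend to $f$. Then $C$
has a smoothing whose closure is homeomorphic to $(\RP^2,L_\infty,\R A_n)$ for
infinitely many $n$, compatibly with the numbering of the tangents. Here
$L_\infty$ is the real line at infinity.
\end{lemma}

\begin{proof}
The family $t^mG_n(x/t,y/t)+(F-f)$ is a semi-quasi-homogeneous smoothing of the
ordinary point $f_n+(F-f)=0$, with closure $(\RP^2,L_\infty,\R A_n)$ (see
\cite{Vi}). By Harnack's inequality only finitely many types occur, so we may
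assume that all these smoothings have the same type $T$. For $n$ large, a Milnor
ball $B$ of $C$ is also a Milnor ball for $f_n+(F-f)$. We thus obtain real
polynomials $P_n\to0$, of degree at most $m$, such that $F+P_n=0$ is nonsingular
in $B$ and of type $T$.

The small polynomials $P$ with this property form a union of connected
components of the complement of a real analytic set, the discriminant. This
union is semianalytic and has $0$ in its closure. The curve selection lemma
gives a smoothing of $C$ of type $T$.
\end{proof}

\subsection{Involutions of the line of directions}

An {\em involution} is an element of order two of $PGL_2(\R)$. Let $V$ be a
two-dimensional space of real binary quadratic forms. Either the forms of $V$
have a common real root, or there is an involution which exchanges the two
roots of each form of $V$.

We view $\RP^1$ as the boundary of the hyperbolic plane. An orientation
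reversing involution is called a {\em reflection}. It has two fixed points,
which bound its two {\em sides} and are the ends of a geodesic, its {\em axis}.
If $I_1,I_2$ are disjoint intervals, we denote by $d(I_1,I_2)$ the hyperbolic
distance between the geodesic joining the endpoints of $I_1$ and the geodesic
joining those of $I_2$. It is a function of the cross-ratio of the four
endpoints.

\begin{lemma}\label{distance}
Let $I_1,I_2$ and $J_1,J_2$ be two pairs of disjoint intervals. If a projective
transformation sends the endpoints of $J_r$ into $I_r$, for $r=1,2$, then
$d(J_1,J_2)\geq d(I_1,I_2)$. If equality holds, it sends the endpoints of $J_r$
onto those of $I_r$.
\end{lemma}

\begin{proof}
The image of the geodesic of $J_r$ lies in the closed half-plane spanned by
$I_r$. The distance between these two half-planes is $d(I_1,I_2)$, and it is
attained only at the feet of the common perpendicular of their boundaries. A
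geodesic which lies in a closed half-plane and meets its boundary is equal to
that boundary.
\end{proof}

\section{Involutions from the topology of a smoothing}\label{involutions}

In this section $C$ is a marked ordinary point of multiplicity $m=4k$, with
$k\geq2$.

\begin{definition}\label{balanced}
A reflection $\s$ is {\em balanced} for $C$ if there are $2k$ tangents on each
of its open sides. In an affine coordinate $X$ on $\RP^1$ such that
$\s(X)=-X$, the tangents are then
\[
-b_{2k}<\dots<-b_1<0<a_1<\dots<a_{2k}.
\]
The {\em admissible} intervals are the intervals $[a_i,a_j]$ and $[-b_j,-b_i]$,
with $i<j$, $i$ odd and $j$ even. They do not depend on the choice of $X$.
\end{definition}

\begin{theorem}\label{key}
Let $\s$ be a balanced reflection for $C$. Let $I_1,\dots,I_N$, with $N\geq2$,
be pairwise disjoint admissible intervals on one side of $\s$. Let
$J_1,\dots,J_N$ be admissible intervals such that $\s(J_r)\subset I_r$. Then
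there is a type $T\in\SS(C)$ with the following property. If $C'$ is a marked
ordinary point with $T\in\SS(C')$, then some involution $\s'$ sends both
endpoints of $h(J_r)$ into $h(I_r)$, for all $r=1,\dots,N$.
\end{theorem}

The proof rests on two propositions, a restriction and a construction. Both
concern the following topological configuration.

\begin{definition}\label{finger}
A smoothing of $C$ is {\em four-nested} if its closure contains four nests of
depth $k$ with pairwise disjoint interiors, whose innermost ovals do not meet
$L$. Let $\Omega$ be the interior of the first nest. A {\em finger} is a pair
$(s,I)$, where $s$ is a sector and $I$ is an interval bounded by tangents and
disjoint from $s$, such that $s\subset\Omega$ and every path in $\Omega$ from
$s$ to the core of the first nest meets $I$. We call $I$ the {\em base} of the
finger.
\end{definition}

\subsection{The pencil of conics through four nests}

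\begin{proposition}\label{restriction}
Suppose that a four-nested smoothing of $C$ has two fingers with disjoint
bases. Then there is an involution $\s$ such that $\s(\bar s)\subset I$ for
every finger $(s,I)$.
\end{proposition}

\begin{proof}
Choose $t_n\to0$ and write $C_n=C_{t_n}$. The innermost ovals do not meet $L$,
so they are closed components of $\R C_n$ and shrink to the origin. Choose
points $q_1,\dots,q_4\notin C_n$, depending on $n$, in the four cores. After
passing to a subsequence, the ideals of $\{q_1,\dots,q_4\}$ converge in the
Hilbert scheme to a real ideal $\II$ of colength four supported at the origin.
Every real polynomial in $\II$ is a limit of real polynomials vanishing at the
four points. Every locally uniform limit of holomorphic functions vanishing at
these points lies in $\II$.

\smallskip
{\bf Step 1.} {\em There is no sequence of real analytic functions $g_n$, each
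vanishing at three of the points, which converges on a complex neighbourhood of
$0$ to a function $g$ of order one.}

Suppose that there is one. We may assume that the points are $q_1,q_2,q_3$, and
that the coordinate $x$ is not constant on the tangent line of $g=0$. Add
$c\prod_{i=1}^3(x-x(q_i))$ to $g_n$, where $c$ is a generic real constant. The
new limit $g+cx^3$ defines a smooth germ. It is transversal to all the branches
of $C$ except at most one, which it meets with multiplicity at most three.
Hence, in a small ball and for $n$ large, the real curve $g_n=0$ is an arc
through $q_1,q_2,q_3$ which meets $C_n$ in at most $m+2$ points.

In the closure, the two ends of this arc lie in the same sector or in two
adjacent sectors. Joining them along $L$ gives a loop which meets $A$ at most
$m+3$ times. This loop meets each of the $3k$ ovals of the first three nests at
least twice. Thus $6k\leq4k+3$, contradicting $k\geq2$.

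It follows that $\II\subset\m^2$, where $\m$ is the maximal ideal. Since
$\m^2/\II$ has dimension one, we get
\[
\II=V+\m^3,
\]
where $V$ is a two-dimensional space of real quadratic forms.

\smallskip
{\bf Step 2.} {\em Choice of coordinates.} Choose linear coordinates such that
the direction $x=0$ is neither a tangent nor a common root of $V$. We identify
the other directions with their slopes. Over an annulus $\rho_n<|x|<r_0$, with
$\rho_n\to0$, the curve $C_n$ is the union of $m$ graphs $y=y_i(x)$, which
converge to the branches of $C$.

Suppose that $V$ has a common root which is a tangent, say that of the branch
approximated by $y_1$. Expand $y_1=\sum_{j\in\Z}c_{j,n}x^j$, with
$c_{j,n}\in\R$, and replace the coordinate $y$ by $y-\sum_{j\geq2}c_{j,n}x^j$.
These changes of coordinates converge to one which is tangent to the identity,
so the tangents and $V$ are unchanged. In the new coordinates
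\begin{equation}\label{pole}
\text{$y_1$ is holomorphic for $|x|>\rho_n$, with at most a simple pole at
infinity.}
\end{equation}
In the other cases we keep the linear coordinates.

By Step 1 no three of the points $q_i$ are collinear in the chosen coordinates,
for $n$ large. Hence the real polynomials of degree at most two which vanish at
them form a two-dimensional space $V_n$. Any limit of these spaces lies in
$\II$, therefore $V_n\to V$.

\smallskip
{\bf Step 3.} {\em An upper bound.} Let $(s,I)$ be a finger. For all but
finitely many $\theta\in s$ there is a form $g\in V$ with two distinct finite
roots $\theta$ and $\theta'$, such that $\theta'$ is either not a tangent or is
the common root of $V$. Fix such a $\theta$. Choose $g_n\in V_n$ tending to
$g$, such that the conic $g_n=0$ is nonsingular and transversal to $C_n$. This
is possible since the base points $q_i$ do not lie on $C_n$.

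Outside a disc in the $x$-plane of radius tending to zero, the conic is the
union of two graphs $y=\psi_1(x)$ and $y=\psi_2(x)$. The functions
$\psi_1,\psi_2$ have at most simple poles at infinity, and converge to
$\theta x$ and $\theta'x$. Take $r$ small and then $n$ large, and adjust $r$
slightly so that no difference $\psi_j-y_i$ vanishes on the circle $|x|=r$.
Apply the argument principle to the resultant of $g_n$ and the Weierstrass
polynomial of $C_n$. It shows that the number of intersection points of the
conic with $C_n$ over $|x|<r$ is the sum of the winding numbers of the $2m$
functions $\psi_j-y_i$ along this circle.

The winding number is $1$ when the limits of $\psi_j$ and $y_i$ have different
slopes at the origin. The only possible exception is $\psi_2-y_1$, in the
situation of (\ref{pole}). That function is holomorphic for $|x|\geq r$ with at
most a simple pole at infinity, so its winding number is at most $1$. Hence
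there are at most $2m$ intersection points.

Take as real Milnor disc a rectangle $|x|\leq r$, $|y|\leq Mr$, with $M$ larger
than the absolute values of all the slopes involved. The real conic meets it in
two arcs, whose union contains the four points $q_i$. Each arc joins an end of
slope close to $\theta$ to an end of slope close to $\theta'$. In the closure,
join the two ends of the first kind inside $s$. Join the other two inside the
sector containing $\theta'$ or, if $\theta'$ is a tangent, inside the union of
$\theta'$ and its two adjacent sectors. We obtain a loop $Z$ through
$q_1,\dots,q_4$ which is transversal to $A$ and crosses it at most $2m+1$
times.

\smallskip
{\bf Step 4.} {\em We have $\theta'\in I$.} Otherwise $Z$ does not meet $I$.
The loop $Z$ is the union of two paths from a point of $s$ to $q_1$. By the
definition of a finger, both paths leave $\Omega$. So $Z$ crosses the boundary
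of $\Omega$ at least four times. It crosses each of the other $4k-1$ ovals of
the nests at least twice. This gives at least $8k+2=2m+2$ crossings,
contradicting Step 3.

If $V$ had a common root, it would therefore lie in the base of every finger,
which is impossible since two bases are disjoint. Hence $V$ defines an
involution $\s$. We have shown that $\s(\theta)\in I$ for all but finitely many
$\theta\in s$, and so $\s(\bar s)\subset I$.
\end{proof}

\subsection{Curves with prescribed fingers}

We use Brusotti's theorem \cite{Br}: the nodes of a real nodal plane projective
curve can all be smoothed by an arbitrarily small real perturbation of the same
degree, and the way of smoothing each real node can be prescribed.

\begin{proposition}\label{construction}
Under the hypotheses of Theorem \ref{key}, the point $C$ has a four-nested
smoothing for which $(s,I_r)$ is a finger whenever $s$ is the first or the last
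sector of $J_r$.
\end{proposition}

\begin{proof}
Choose linear coordinates such that $\s$ is $X\mapsto-X$ in the coordinate
$X=x/y$, and such that the $I_r$ lie on the positive side. For each $r$ we have
$I_r=[a,a']$ and $J_r=[-b',-b]$, with $a\leq b<b'\leq a'$.

By Lemma \ref{realize} it is enough to construct a nonsingular real projective
curve of degree $4k$ which has the required topology with respect to the line
at infinity, and whose leading form is arbitrarily close to a multiple of $f$.
In particular we may move the tangents slightly and assume that $a<b$ and
$b'<a'$. We work in the affine chart $X=x/y$, $Y=1/y$. There the original line
at infinity is the axis $L=\{Y=0\}$.

\smallskip
{\bf Step 1.} {\em Parabolas.} We divide the tangents into $2k$ pairs. For each
$r$ we take the two {\em long} pairs $\{-b,a\}$ and $\{-b',a'\}$. Since the
intervals are admissible, the remaining tangents on each side of $\s$ form runs
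of even length. We divide them into {\em short} pairs of consecutive tangents.
To a pair $\{p,p'\}$ we associate $\alpha=p+p'\neq0$, $\beta=pp'$ and the
polynomial
\[
K=X^2-\alpha X+\beta-Y .
\]
The {\em sign} of the pair is that of $\alpha$. There are $N$ long pairs and
$k-N$ short pairs of each sign. The {\em index} $\ind(q)$ of a point $q$ off
the parabolas $K=0$ is the sum of the signs of the pairs for which $K(q)<0$.

On $L$, the two long pairs associated to $r$ contribute together $1$ on
$I_r\cup J_r$ and $0$ elsewhere. A short pair contributes its sign on one
sector. If $k=2$ there are no short pairs. We deduce the following.
\begin{enumerate}
\item[(i)] We have $|\ind|<k$ on $L$.
\item[(ii)] The index is at least $1$ on the sectors contained in $I_r$, and it
is $0$ on the two sectors adjacent to $I_r$. It is $1$ on the first and on the
last sector of $J_r$.
\end{enumerate}

Fix a large number $R$ and put $q_1=(R,R^2)$ and $q_4=(-R,R^2)$. Let $s$ be the
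first or the last sector of $J_r$, and choose a generic point $\theta\in s$.
Let $\Gamma_s$ be the path which follows the parabola $Y=X^2-\theta^2$ for
$\theta\leq X\leq R$, and then goes vertically to $q_1$. On this parabola
\[
K=\theta^2+\beta-\alpha X .
\]
So, as $X$ increases, the path can only enter the regions $K<0$ of positive
pairs and leave those of negative pairs. On the vertical segment $K$ has the
sign of $-\alpha$, because $R$ is large. Hence:
\begin{enumerate}
\item[(iii)] The index is at least $1$ along $\Gamma_s$. Apart from its initial
point, $\Gamma_s$ meets $L$ only once, transversally, at the interior point
$-\theta$ of $I_r$.
\end{enumerate}
As $\theta$ is generic, $\Gamma_s$ crosses the parabolas $K=0$ transversally
and one at a time.

\smallskip
{\bf Step 2.} {\em Ellipses.} Fix a number $c$ larger than all the
$\alpha^2/4$. For $\e>0$ small, replace each $K$ by
\[
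K_\e=K+\e\alpha XY+c\,\e^2Y^2 .
\]
The curve $K_\e=0$ is an ellipse which meets $L$ at $p$ and $p'$. Put
$q_2=(2/\sqrt\e,\,4/\e)$ and $q_3=(-2/\sqrt\e,\,4/\e)$. The values of $K_\e$ at
$q_1,q_2,q_3,q_4$ are respectively
\[
-\alpha R+\beta+O(\e),\quad \frac{6\alpha}{\sqrt\e}+\beta+16c,\quad
-\frac{6\alpha}{\sqrt\e}+\beta+16c,\quad \alpha R+\beta+O(\e).
\]
Thus the positive ellipses surround $q_1,q_3$ and not $q_2,q_4$, and the
negative ellipses surround $q_2,q_4$ and not $q_1,q_3$. The index, now defined
by the $K_\e$, equals $k$ at $q_1,q_3$ and $-k$ at $q_2,q_4$.

The diagonals of the convex quadrilateral $q_1q_2q_3q_4$ meet at a point which,
by convexity, is inside all the ellipses. On the line $q_2q_4$, each positive
ellipse therefore cuts out a part of the segment $[q_2,q_4]$, while each
negative ellipse surrounds this segment. As there are $k$ ellipses of each
sign, we obtain the first half of the following statement. The second half is
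symmetric.
\begin{enumerate}
\item[(iv)] We have $\ind\leq0$ on the line $q_2q_4$, and $\ind\geq0$ on the
line $q_1q_3$.
\end{enumerate}

Move the ellipses slightly, so that their union is nodal and has no node on
these two lines. Orient the positive ellipses counterclockwise and the negative
ones clockwise. The index is then the winding number of their union. By
Brusotti's theorem we can smooth all the nodes, the real ones compatibly with
the orientations. We obtain a nonsingular curve of degree $4k$, whose real part
$A$ is compact in our chart and oriented. It meets $L$ at $4k$ points
arbitrarily close to the tangents. From now on $\ind$ denotes the winding
number of $A$. If $\e$ and the subsequent perturbations are small enough, then
(i)--(iv) and the values of the index at the $q_i$ are preserved.

\smallskip
{\bf Step 3.} {\em The nests.} For $j=1,\dots,k$ consider the component of the
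region $\{\ind\geq j\}$ which contains $q_1$. Its outer boundary is an oval of
$A$ separating the indices $j$ and $j-1$. These $k$ ovals are distinct and
surround $q_1$. By (iv) they do not cross the line $q_2q_4$, so they surround
none of the other three points. The same argument applies to $q_3$ and, with
$-\ind$, to $q_2$ and $q_4$. We get four nests of depth $k$ with disjoint
interiors. By (i) their innermost ovals do not meet $L$.

The curve $A$ has no other oval. Indeed, an irreducible conic through
$q_1,\dots,q_4$ and a point of another oval would meet the curve in at least
$8k+1$ points, contradicting B\'ezout's theorem. Hence the interior $\Omega$ of
the nest around $q_1$ is the component of $\{\ind\geq1\}$ which contains $q_1$.

\smallskip
{\bf Step 4.} {\em The fingers.} By (iii) the path $\Gamma_s$, and hence the
sector $s$, lies in $\Omega$. By (ii) and (iii) the interior of $I_r$ lies in
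$\Omega$ and its endpoints lie on the boundary of $\Omega$. So $I_r$ cuts the
disc $\Omega$ into two parts. The path $\Gamma_s$ crosses $I_r$ exactly once,
therefore $s$ and the core containing $q_1$ lie in different parts. Thus
$(s,I_r)$ is a finger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $T$ be the type of the smoothing given by Proposition \ref{construction}.
Nests and fingers depend only on the type. So a smoothing of $C'$ of type $T$
is four-nested and has the fingers $(h(s),h(I_r))$, where $s$ is the first or
the last sector of $J_r$. The closures of these sectors $h(s)$ contain the
endpoints of $h(J_r)$. We conclude by Proposition \ref{restriction}.
\end{proof}

\section{Dependence of the smoothings on the moduli}\label{depend}

In the following result the homeomorphisms need not respect any marking.

\begin{theorem}\label{eight}
Let $C_u$, for $u>2$, be the ordinary point of multiplicity eight defined by
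{\rm(\ref{family})}. There is a smoothing of $C_3$ whose real part, viewed in
the Milnor disc, is not homeomorphic to that of any smoothing of $C_u$ with
$u\neq3$.
\end{theorem}

\begin{proof}
The tangents of $C_u$ are the lines of slopes $0,1,2,u$ and the lines
perpendicular to them. The rotation $\tau$ by a right angle shifts the sectors
by four places. The angles of four consecutive sectors are
\begin{equation}\label{angles}
\frac\pi4,\qquad\arctan\frac13,\qquad\arctan\frac{u-2}{1+2u},\qquad
\arctan\frac1u .
\end{equation}

If $u=3$, the Euclidean reflection in the bisector of the first sector permutes
the tangents and fixes none of them. It is therefore balanced, with $a_i=b_i$
for $i=1,\dots,4$. Apply Proposition \ref{construction} with $I_1=[a_1,a_2]$,
$I_2=[a_3,a_4]$ and $J_r=-I_r$. For a suitable consecutive numbering
$s_1,\dots,s_8$ of the sectors, we obtain a four-nested smoothing with the
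fingers $(s_1,\bar s_7)$ and $(s_3,\bar s_5)$.

Suppose that $C_u$ has a homeomorphic smoothing. The homeomorphism preserves or
reverses the cyclic order of the sixteen ends, so it sends opposite ends to
opposite ends and induces a homeomorphism of the closures. Hence this smoothing
has the same two fingers, for some consecutive numbering of the sectors of
$C_u$ in one of the two directions. Proposition \ref{restriction} gives an
involution $\s$ with $\s(\bar s_1)\subset\bar s_7$ and
$\s(\bar s_3)\subset\bar s_5$. The symmetry $\tau$ shows that
$d(\bar s_1,\bar s_3)=d(\bar s_5,\bar s_7)$. By Lemma \ref{distance} both
inclusions are equalities.

Thus $\s$ permutes the eight tangents and reverses their cyclic order. It
commutes with $\tau$ on these eight points, hence everywhere. So it preserves
the pair of complex fixed points of $\tau$, which are the isotropic directions,
and therefore it preserves angles. It follows that $s_1$, $s_7=\s(s_1)$ and
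$s_3=\tau(s_7)$ have the same angle. In (\ref{angles}) the third angle is
smaller than the first. So the second and the fourth are equal, that is, $u=3$.
\end{proof}

\begin{remark}
In the base of a real versal deformation of $C_3$, the points $C_u$ form a
curve in the $\mu$-constant stratum. By Theorem \ref{eight}, some local
component of the complement of the real discriminant has a closure which meets
this curve only at $u=3$. So the real discriminant is not locally topologically
trivial along the stratum, in contrast with the cases of $X_9$ and $J_{10}$
(see \cite{Lo,Va}).
\end{remark}

\begin{corollary}\label{many}
When $C$ runs through the marked ordinary points of multiplicity $4k$, the set
$\SS(C)$ takes at least $3^{[k/2]}$ different values.
\end{corollary}

\begin{proof}
In the notation of Definition \ref{balanced}, put $I_r=[a_{2r-1},a_{2r}]$ and
$J_r=[-b_{2r},-b_{2r-1}]$. For each $l=1,\dots,[k/2]$ we can choose the
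tangents so that one of three possibilities holds, for both $r=2l-1$ and
$r=2l$: the interval $\s(J_r)$ is strictly contained in $I_r$, is equal to
$I_r$, or strictly contains $I_r$. The number
\[
\delta_l=d(J_{2l-1},J_{2l})-d(I_{2l-1},I_{2l})
\]
is then positive, zero or negative respectively. By Theorem \ref{key} and Lemma
\ref{distance}, in the first two cases $C$ has a type of smoothing which forces
$\delta_l\geq0$. In the last two cases it has one which forces $\delta_l\leq0$.
Different choices therefore give different sets $\SS(C)$.
\end{proof}

\section{Recovering the tangent cone from the smoothings}\label{torelli}

There are only finitely many types of smoothings in each multiplicity, so they
cannot determine a general tangent cone exactly. We prove that they determine
it asymptotically, and that they can determine algebraic slopes exactly.

\subsection{Equidistributed tangents}

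\begin{theorem}\label{asymptotic}
Let $\nu$ be a probability measure on $\RP^1$ with full support and no atoms.
Let $C_k$ be marked ordinary points of multiplicity $4k$, with tangents
$p_{k,i}$, such that the measures $\frac1{4k}\sum_i\delta_{p_{k,i}}$ converge
weakly to $\nu$. Let $C_k'$ be any marked ordinary points of multiplicity $4k$,
with tangents $p'_{k,i}$, such that $\SS(C_k)\subset\SS(C'_k)$. Then there are
$g_k\in PSL_2(\R)$ such that
\[
\lim_{k\to\infty}\ \max_i\ \operatorname{dist}\big(g_k(p'_{k,i}),\,p_{k,i}\big)=0 .
\]
\end{theorem}

\begin{proof}
Put $h_k=h_{C_k,C'_k}$. For $p\in\RP^1$ let $\s_p$ be the reflection which fixes
$p$ and whose two sides have measure $1/2$. It depends continuously on $p$. We
claim that for each $p$ there are reflections $\s'_k$ such that
\begin{equation}\label{conj}
h_k^{-1}\s'_kh_k\longrightarrow\s_p\quad\text{uniformly.}
\end{equation}

The hypotheses on $\nu$ imply that the lengths of the sectors of $C_k$ tend
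uniformly to zero, and that there are reflections $\s^{(k)}\to\s_p$ balanced
for $C_k$. Fix distinct points $\theta_1,\dots,\theta_N$, with $N\geq2$, on one
open side of $\s_p$. For $k$ large choose admissible intervals $J_r$ shrinking
to $\theta_r$, and admissible intervals $I_r\supset\s^{(k)}(J_r)$ shrinking to
$\s_p(\theta_r)$. The $I_r$ are disjoint for $k$ large.

Theorem \ref{key} gives an involution $\s'_k$ such that $h_k^{-1}\s'_kh_k$
exchanges, for every $r$, a point close to $\theta_r$ with a point close to
$\s_p(\theta_r)$. This homeomorphism reverses the cyclic order of these $2N$
points, so $\s'_k$ is a reflection. By monotonicity, $h_k^{-1}\s'_kh_k$ is as
close as we wish to $\s_p$ if the $\theta_r$ are dense enough in their side and
$k$ is large. A diagonal argument gives (\ref{conj}).

If $p'\neq p$ is close to $p$, the axes of $\s_p$ and $\s_{p'}$ cross, so
$\s_p\s_{p'}$ is a nontrivial elliptic transformation. Its rotation number in
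$\R/\Z$ is nonzero, depends continuously on $p'$, and tends to zero as
$p'\to p$. We can thus choose $p'$ such that $\rho=\s_p\s_{p'}$ has an
irrational rotation number $\omega$. Choose an angular coordinate
$\RP^1\cong\R/\Z$ in which $\rho$ is the translation by $\omega$.

By (\ref{conj}) there are $\rho_k\in PSL_2(\R)$ such that
$h_k^{-1}\rho_kh_k\to\rho$ uniformly. The rotation numbers $\omega_k$ of the
$\rho_k$ tend to $\omega$, so $\rho_k$ is elliptic for $k$ large. Choose
$g_k\in PSL_2(\R)$ such that $g_k\rho_kg_k^{-1}$ is the translation by
$\omega_k$ and such that $H_k=g_kh_k$ fixes $0$. For each integer $n\geq0$ we
have
\[
H_k^{-1}(n\omega_k)=(h_k^{-1}\rho_kh_k)^n(0)\longrightarrow n\omega,
\qquad n\omega_k\longrightarrow n\omega .
\]
The points $n\omega$ are dense and the homeomorphisms $H_k$ preserve the cyclic
order. Hence $H_k$ converges uniformly to the identity. This is the assertion,
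since $H_k(p_{k,i})=g_k(p'_{k,i})$.
\end{proof}

\subsection{Algebraic relations between the slopes}

Let $C$ be an ordinary point of any multiplicity $m\geq3$. Choose a projective
coordinate on $\RP^1$ in which three consecutive tangents are $\infty,0,1$. The
other tangents are then real numbers $z_1,\dots,z_{m-3}>1$. Put
$z=(z_1,\dots,z_{m-3})$.

\begin{theorem}\label{exact}
Let $\mathcal P\subset\Z[Z_1,\dots,Z_{m-3}]$ be a finite set. There is a marked
ordinary point $\hat C$, which is the union of $C$ and finitely many real
lines, with the following property. Let $\hat C'$ be a marked ordinary point of
the same multiplicity such that $\SS(\hat C)\subset\SS(\hat C')$. Normalize the
coordinate so that $h=h_{\hat C,\hat C'}$ fixes $\infty$, $0$ and $1$, and put
$z'_i=h(z_i)$. Then
\[
\operatorname{sign}P(z')=\operatorname{sign}P(z)\in\{-1,0,1\}
\quad\text{for all }P\in\mathcal P .
\]
In particular, if the $z_i$ are algebraic numbers, then $\hat C$ can be chosen
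so that $\SS(\hat C)\subset\SS(\hat C')$ implies $z'=z$.
\end{theorem}

We show first that the smoothings detect reflections, and next that they detect
arbitrary orientation preserving projective transformations.

\begin{lemma}\label{reflection}
Let $\s$ be a balanced reflection for a marked ordinary point $D$ of
multiplicity $4k\geq8$. Suppose that $a_i=b_i$ for $i=1,2,2k-1,2k$, in the
notation of Definition \ref{balanced}. If $\SS(D)\subset\SS(D')$, then there is
a reflection $\s'$ which exchanges $h(a_i)$ and $h(-b_j)$ whenever $a_i=b_j$
and $i\equiv j \pmod 2$.
\end{lemma}

\begin{proof}
Let $I_1=[a_1,a_l]$ and $I_2=[a_{l'},a_{2k}]$ be disjoint admissible intervals
such that $J_1=\s(I_1)$ and $J_2=\s(I_2)$ are also admissible. Apply Theorem
\ref{key} twice, exchanging the roles of the $I_r$ and the $J_r$. By Lemma
\ref{distance} we get $d(hJ_1,hJ_2)=d(hI_1,hI_2)$, and an involution $\s'$ which
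sends the endpoints of $h(J_r)$ onto those of $h(I_r)$.

The four intervals lie in the cyclic order $J_2,J_1,I_1,I_2$, so $\s'$ reverses
the orientation. Hence it exchanges $h(v)$ and $h(-v)$ for
$v=a_1,a_l,a_{l'},a_{2k}$. It is determined by this condition for $v=a_1$ and
$v=a_{2k}$, so it does not depend on $l$ and $l'$.

The choice $(l,l')=(2,2k-1)$ settles the cases $i=1,2,2k-1,2k$. For the other
$i$ in the statement take $(l,l')=(2,i)$ if $i$ is odd, and $(l,l')=(i,2k-1)$
if $i$ is even.
\end{proof}

\begin{example}
Let $D$ be defined by $\operatorname{Re}(x+iy)^{4k}=0$, with $k\geq2$. Lemma
\ref{reflection} applies to the $2k$ reflections in the bisectors of the
sectors. So if $D'$ has all the smoothings of $D$, then its tangents form a
single orbit of a dihedral group of order $4k$ of projective transformations.
This leaves at most one of the $4k-3$ moduli of the tangent cone.
\end{example}

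\begin{proposition}\label{moebius}
Let $E\subset\RP^1$ and $\mathcal M\subset PSL_2(\R)$ be finite nonempty sets.
There is a finite set $\hat E\subset\RP^1$, containing $E$ and $M(E)$ for all
$M\in\mathcal M$, with the following property. Let $D$ be a marked ordinary
point with set of tangents $\hat E$, and suppose that $\SS(D)\subset\SS(D')$.
Then for each $M\in\mathcal M$ there is $M'\in PSL_2(\R)$ such that $hM=M'h$ on
$E$.
\end{proposition}

\begin{proof}
Take two crossing geodesics in the hyperbolic plane, and distinct points $o_1$
on the first and $o_2$ on the second. Let $\mathcal G_i$ be a small open set of
geodesics through $o_i$ containing the given one. Any two distinct members of
$\mathcal G_1\cup\mathcal G_2$ cross. A sufficiently small rotation about $o_i$
is a product of two reflections with axes in $\mathcal G_i$, and the first axis
can be chosen freely in an open set. The small rotations about $o_1$ and $o_2$
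generate $PSL_2(\R)$. Write each $M$ as a product of such rotations, and add to
$E$ its images under the partial products. This reduces the statement to the
case where every $M\in\mathcal M$ is a nontrivial small rotation about $o_1$ or
$o_2$.

Colour black the points of $E$ and of the sets $M(E)$. Write
$M=\s_{M,2}\,\s_{M,1}$ as above, and colour white the points of
$\s_{M,1}(E)=\s_{M,2}(M(E))$. When the first axis turns about $o_i$, these
white points and the fixed points of the two reflections all move. Choosing the
decompositions successively and generically, we ensure that no point gets both
colours, that the $N=2|\mathcal M|$ axes are distinct, and that no coloured
point is an end of an axis. We now add coloured points in three steps.
\begin{enumerate}
\item[(a)] Very close to each fixed point of each of the $N$ reflections, add
two pairs of points exchanged by that reflection. Colour these four points
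black, white, black, white, following the orientation of $\RP^1$. The fixed
point lies between the second and the third.
\item[(b)] Between any two consecutive points of the same colour, insert a
point of the other colour. Now the colours alternate. The $2N$ fixed points cut
$\RP^1$ into $2N$ arcs. Each arc begins with a black point and ends with a
white one, so it contains an even number of points.
\item[(c)] Insert pairs of neighbouring points, outside the groups added in (a)
and keeping the alternation, until all the arcs contain the same number $2n$ of
points.
\end{enumerate}
Let $\hat E$ be the resulting set of $4Nn$ points.

Let $\s$ be one of the $N$ reflections. Since the axes cross pairwise, each
side of $\s$ is made of $N$ arcs, so $\s$ is balanced. By (a) we have $a_i=b_i$
for $i=1,2,2k-1,2k$, where $k=Nn$. Since the colours alternate, the points
$a_i$ and $-b_j$ have opposite colours exactly when $i\equiv j\pmod2$. By Lemma
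\ref{reflection} there is a reflection $\s'$ such that $h\s=\s'h$ at each point
of $\hat E$ which $\s$ sends to a point of $\hat E$ of the opposite colour. We
take $M'=\s'_{M,2}\,\s'_{M,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Write each $P\in\mathcal P$ as $P^+-P^-$, where $P^\pm$ have nonnegative
integer coefficients and positive constant terms. Compute the numbers
$P^\pm(z)$ from $1$ and the $z_i$ by a sequence of additions and
multiplications. Let $E^+$ be the set of positive numbers formed by $1$, the
$z_i$, all the intermediate results and, for each addition $w=u+v$, the numbers
$u/w$, $v/w$ and $w/u$. Apply Proposition \ref{moebius} to
$E=E^+\cup\{0,\infty\}$ and to the transformations
\[
X\mapsto cX\quad(c\in E^+),\qquad X\mapsto1-1/X .
\]
Let $\hat C$ be the union of $C$ and the lines whose directions are the points
of $\hat E$ which are not tangents of $C$. Let $\hat C'$ and $h$ be as in the
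statement.

If $M(X)=cX$, then $M'$ fixes $0$ and $\infty$ and sends $1$ to $h(c)$. If
$M(X)=1-1/X$, then $M$ permutes $\infty,1,0$, and so $M'=M$. Therefore
\[
h(cX)=h(c)\,h(X),\qquad h(1-1/X)=1-1/h(X),\qquad\text{for }c,X\in E^+ .
\]
For an addition $w=u+v$ we get $h(w/u)\,h(u/w)=1$, and then
\[
h(v/w)=1-1/h(w/u)=1-h(u/w).
\]
Multiplying by $h(w)$ gives $h(v)=h(w)-h(u)$. Hence $h$ respects every step of
the computation, and $h(P^\pm(z))=P^\pm(z')$. Since $h$ is increasing on $\R$,
the numbers $P(z')$ and $P(z)$ have the same sign.

If the $z_i$ are algebraic, let $\mathcal P$ contain, for each $i$, the minimal
polynomial of $z_i$ over $\Z$ and two integral linear polynomials whose signs
separate $z_i$ from its other real conjugates. Then $z'=z$.
\end{proof}

\end{document}
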